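\documentclass[onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A Short Proof of the Optimal Sub-Packetization of Capacity-Achieving PIR Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
A $T$-private information retrieval (PIR) scheme lets a user download one of $M$ records from $N$ replicated servers while hiding its index from any $T$ of them. Zhang and Xu proved that the smallest sub-packetization of a linear scheme that achieves capacity is $dn^{M-1}$, where $d=\gcd(N,T)$ and $n=N/d$.

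We give a short, self-contained proof of both halves of this theorem. For the lower bound, we choose a column basis of a query matrix and count how many of its columns belong to each server. For the matching scheme, we deal the queried sums around a circle of servers, in one direction when a sum has an odd number of terms and in the other direction when it has an even number. The scheme works over every field with at least $N$ elements.
\end{abstract}

\section{Introduction}
Private information retrieval (PIR), introduced by Chor et al.~\cite{CGKS}, asks how to read a record from a database without disclosing which record is being read. We consider $N$ servers that all hold the same $M$ records, and require that no $T$ servers together learn anything about the requested index. When records are long, the main cost is the download. The \emph{rate} of a scheme is the size of a record divided by the size of the download, and the \emph{capacity} is the supremum of the achievable rates. Sun and Jafar determined the capacity, first for $T=1$~\cite{SJ1} and then for all $T$~\cite{SJT}.

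Their schemes split each record into $N^M$ symbols. The number of symbols per record is called the \emph{sub-packetization}, and it is natural to ask how small it can be at capacity. For $T=1$ the answer is $N^{M-1}$~\cite{SJL}. Zhang and Xu~\cite{ZX} settled the question for linear schemes and all $1\le T<N$: the answer is $dn^{M-1}$, where $d=\gcd(N,T)$ and $n=N/d$. This paper gives a simpler proof of their theorem.

\subsection{Related work}
The lower bound in~\cite{ZX} examines the case of equality in the converse of~\cite{SJT}, which rests on Han's inequality. It translates the resulting entropy identities into ranks, and then extracts divisibility conditions through a lemma on sums of subspaces, proved by induction in an appendix. (Our comparisons refer to the arXiv version of~\cite{ZX}.) Equality conditions for PIR converses are also studied in~\cite{TSC,MMM,DPKK}. The works~\cite{TSC,DPKK} bound the record size when the download is measured by its expected length, which is a different problem; see Remark~\ref{rem:cost}.

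The scheme in~\cite{ZX} divides the servers into two classes. The number of sums of each type requested from each class is found by solving coupled recurrences, separately for $N\ge 2T$ and $N<2T$, and the scheme uses $M-1$ MDS codes. Xu and Zhang~\cite{XZ} reduced the field size to $q\ge N$ by using a single $[N,T]$ MDS code. They keep the recurrences and the two cases, and add locator matrices, built from cyclic shifts, to position the codewords. MDS array codes allow still smaller fields for many parameters~\cite{XZZ}, a refinement we do not pursue. D'Oliveira and El Rouayheb~\cite{DR} also reach capacity by assembling blocks of $T$ noise queries and $N-T$ mixed queries.

\subsection{Our contribution}
We prove the full theorem of~\cite{ZX}, with the field size of~\cite{XZ}. Each half rests on one elementary observation.
\begin{itemize}
\item \emph{Counting basis columns} (Lemma~\ref{lem:step}). At capacity, every server must own the same number of columns in a basis of a suitable query submatrix, so the rank of that submatrix is a multiple of $N$. This count replaces both Han's inequality and the subspace lemma.
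\item \emph{Dealing in opposite directions} (Lemma~\ref{lem:deal}). Two dealers who leave the same point of a circle of $N$ servers in opposite directions, serving $T$ and $N-T$ servers respectively, cover the circle exactly once and meet again. This replaces the server classes, the recurrences, the case distinction and the locator matrices.
\end{itemize}
The surrounding framework is inherited. Removing one record at a time while averaging over colluding sets is the converse strategy of~\cite{SJT}, and deriving divisibility from its tightness is the strategy of~\cite{ZX}. Sums of randomly mixed, MDS-coded symbols come from~\cite{SJT}. The total number of sums of each type is that of~\cite{ZX}, and spreading each short codeword over all $N$ servers is taken from~\cite{XZ}. No result of these papers is assumed in our proofs.

Section~\ref{sec:pre} fixes the model. Section~\ref{sec:lower} proves the lower bound, Section~\ref{sec:scheme} gives the scheme, and Section~\ref{sec:end} concludes.

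\section{Preliminaries}\label{sec:pre}
\subsection{Notation and the PIR model}
Write $[k]=\{1,\dots,k\}$. Throughout, $M\ge2$, $1\le T<N$, and
\[
d=\gcd(N,T),\qquad n=N/d,\qquad t=T/d,\qquad \rho=T/N=t/n .
\]
The records $W_1,\dots,W_M$ are independent, uniformly distributed row vectors in $\F^L$, and $L$ is the \emph{sub-packetization}. In a \emph{linear scheme}, a user who wants $W_\theta$ draws, independently of the records, a random block matrix
\[
Q_\theta=\bigl(Q^{(j)}_{\theta,i}\bigr)_{i\in[M],\,j\in[N]},\qquad Q^{(j)}_{\theta,i}\in\F^{L\times\gamma_j}.
\]
Server $j$ receives the $j$th block column and answers $A^{(j)}_\theta=\sum_iW_iQ^{(j)}_{\theta,i}$. The complete answer is thus $A_\theta=(W_1,\dots,W_M)Q_\theta$. Superscripts select servers and second subscripts select records: $Q^\Gamma_{\theta,\Lambda}$ consists of the blocks with $j\in\Gamma$ and $i\in\Lambda$, and an omitted set means no restriction. We ignore values of probability zero. Two conditions are required.
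\begin{itemize}
\item[(1)] \emph{Correctness:} for every value of $Q_\theta$, the answer $A_\theta$ determines $W_\theta$.
\item[(2)] \emph{Privacy:} for every $T$-subset $\Gamma\subset[N]$, the distribution of $Q^\Gamma_\theta$ does not depend on $\theta$.
\end{itemize}
Since the records are independent of the user's randomness, and the answers are functions of the queries and the records, these are equivalent to the entropy conditions imposed on linear schemes in~\cite{ZX}.

\subsection{Capacity of PIR schemes}
As in~\cite{ZX}, the \emph{download} is $D=\sum_{j=1}^NH(A^{(j)}_\theta)$, with entropy in $q$-ary units, and the rate is $L/D$. By privacy, $D$ does not depend on $\theta$. The capacity found in~\cite{SJT} is
\[
C=(1+\rho+\dots+\rho^{M-1})^{-1},
\]
and a scheme is called \emph{capacity-achieving} if $D=L/C$. We use the formula for $C$ only through this definition. The bound $D\ge L/C$ for linear schemes is obtained along the way, in~\eqref{eq:converse}.

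\section{Lower bound on sub-packetization}\label{sec:lower}
\begin{theorem}\label{thm:lower}
The sub-packetization of a linear capacity-achieving scheme, over any finite field, is a multiple of $dn^{M-1}$. In particular, $L\ge dn^{M-1}$.
\end{theorem}

\subsection{Ranks of the query matrices}
Fix any linear scheme. For $k\in[M]$, take the query for record $k$, keep the rows of the first $k$ records, and let
\[
R_k=\rank Q_{k,[k]} .
\]
This is a random integer. We also put $R_0=0$.

A linear dependency among the rows of $Q_k$ is a database $(w_1,\dots,w_M)$ that produces the same answer as the zero database. Correctness forces $w_k=0$. So no dependency involves any of the $L$ rows of record $k$, and
\begin{equation}\label{eq:correct}
R_k=L+\rank Q_{k,[k-1]} .
\end{equation}
In particular, $R_1=L$.

\begin{lemma}\label{lem:step}
Let $1\le k<M$. Then $\E R_{k+1}\ge L+\rho\,\E R_k$. If equality holds and $R_{k+1}$ is constant, then $R_k$ is constant and divisible by $N$.
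\end{lemma}
\begin{proof}
For each value of $Q_{k,[k]}$, choose among its columns a basis of its column space. Let $b_j$ be the number of chosen columns that belong to server $j$, so that $b_1+\dots+b_N=R_k$. For every $T$-subset $\Gamma$,
\begin{equation}\label{eq:chain}
\sum_{j\in\Gamma}b_j\;\le\;\rank Q^\Gamma_{k,[k]}\;\sim\;\rank Q^\Gamma_{k+1,[k]}\;\le\;R_{k+1}-L ,
\end{equation}
where $\sim$ denotes equality in distribution. The three steps use the independence of the chosen columns, privacy, and~\eqref{eq:correct}, respectively. Take expectations and average over $\Gamma$. Each server lies in a fraction $\rho$ of the sets $\Gamma$, so we get $\rho\,\E R_k\le\E R_{k+1}-L$.

Suppose that equality holds and that $R_{k+1}-L$ is a constant $e$. By~\eqref{eq:chain}, the sum $\sum_{j\in\Gamma}b_j$ never exceeds $e$. Its mean over $\Gamma$ and $Q_k$ is $e$, so it always equals $e$. Since $1\le T<N$, for any servers $j\ne j'$ some $\Gamma$ contains $j$ but not $j'$, and exchanging the two shows that $b_j=b_{j'}$. Hence every $b_j$ equals $e/T$, and $R_k=Nb_1$ is a constant multiple of $N$.
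\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\begin{proof}
Given $Q_M$, the answer $A_M$ is uniform on the row space of $Q_M$, which has $q^{R_M}$ elements. Iterating Lemma~\ref{lem:step} from $R_1=L$, we find that every linear scheme satisfies
\begin{equation}\label{eq:converse}
D\;\ge\;H(A_M)\;\ge\;H(A_M\mid Q_M)\;=\;\E R_M\;\ge\;L(1+\rho+\dots+\rho^{M-1})\;=\;L/C .
\end{equation}

Now let $D=L/C$, so that equality holds throughout~\eqref{eq:converse}. Then $A_M$ is independent of $Q_M$. The row space of $Q_M$ is therefore always the same, and $R_M$ is constant. Equality also holds in each application of Lemma~\ref{lem:step}. Using the second part of that lemma for $k=M-1,\dots,1$ in turn, we obtain
\[
R_k=L(1+\rho+\dots+\rho^{k-1})\equiv0\pmod N\qquad(1\le k<M).
\]
Thus $N$ divides both $R_1=L$ and $R_{M-1}-R_{M-2}=L\,t^{M-2}/n^{M-2}$. As $\gcd(n,t)=1$, the integer $L/N$ is divisible by $n^{M-2}$. So $L$ is divisible by $Nn^{M-2}=dn^{M-1}$.
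\end{proof}

\begin{remark}\label{rem:cost}
The theorem also holds when the download is counted as the number $\sum_j\gamma_j$ of transmitted symbols. Indeed $\sum_j\gamma_j\ge D\ge L/C$, so $\sum_j\gamma_j=L/C$ implies $D=L/C$. It fails if answers have variable length and only their expected length is counted. In that model $R_M$ need not be constant, and $L=N-1$ suffices for $T=1$~\cite{TSC}.
\end{remark}

\section{A PIR scheme with $L=dn^{M-1}$}\label{sec:scheme}
\begin{theorem}\label{thm:scheme}
If there is an $[N,T]$ MDS code over $\F$, in particular if $q\ge N$, then there is a linear capacity-achieving scheme over $\F$ with $L=dn^{M-1}$.
\end{theorem}
Fix a generator matrix $G=(G_1,\dots,G_N)\in\F^{T\times N}$ of such a code, so that any $T$ of its columns are linearly independent. For $q\ge N$, a Vandermonde matrix will do.

\subsection{An example}
\begin{example}
Let $M=N=3$ and $T=2$, so $L=9$, and suppose that $W_1$ is wanted. Let $a_1,\dots,a_9$ be the coordinates of $W_1$ in a random basis. Encode six random, linearly independent combinations of the symbols of $W_2$ into three codewords $(b_1,b_2,b_3)$, $(b_4,b_5,b_6)$, $(b_7,b_8,b_9)$ of the $[3,2]$ code. Obtain $c_1,\dots,c_9$ from $W_3$ in the same way. The answers are as follows.
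\[
\begin{array}{c|c|c}
\text{Server }1&\text{Server }2&\text{Server }3\\\hline
a_1,\ a_4&a_2&a_3\\\hline
b_1&b_2&a_5+b_3\\
b_4&a_6+b_5&b_6\\
c_1&c_2&a_7+c_3\\
c_4&a_8+c_5&c_6\\
a_9+b_7+c_7&b_8+c_8&b_9+c_9
\end{array}
\]
Each of the last five rows is a codeword with a desired symbol added in one position, and the other two positions reveal the codeword. The user thus recovers $9$ symbols from $19$, which is the capacity.

For each record, the four single symbols go to servers $1,2,3,1$. For each pair of records, the two sums go to servers $3,2$. The sum of all three records goes to server $1$. This pattern does not depend on which record is wanted. Only its arrangement into rows does, and that arrangement is kept secret.
\end{example}

\subsection{Description of the general scheme}
\emph{Part 1: Slots.} A \emph{slot} is a position for one answer symbol. For each nonempty $\Lambda\subseteq[M]$, create
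\[
m_{|\Lambda|}=d\,(n-t)^{|\Lambda|-1}\,t^{M-|\Lambda|}
\]
slots of \emph{type} $\Lambda$, numbered $h=1,2,\dots$. Identify the servers with the residues modulo $N$, and give slot $h$ of type $\Lambda$ to
\begin{equation}\label{eq:deal}
\text{server } h\ \text{ if $|\Lambda|$ is odd},\qquad\qquad \text{server } 1-h\ \text{ if $|\Lambda|$ is even}.
\end{equation}
The slots, their owners and their order are public and do not depend on $\theta$. By the binomial theorem, each record index lies in the types of exactly $L$ slots, and there are $L/C$ slots in all:
\begin{equation}\label{eq:count}
\sum_{k=1}^M\binom{M-1}{k-1}m_k=dn^{M-1}=L,\qquad
\sum_{k=1}^M\binom Mk m_k=d\,\frac{n^M-t^M}{n-t}=\frac LC .
\end{equation}

\begin{lemma}\label{lem:deal}
Let $\theta\in[M]$ and $\emptyset\ne\Lambda\subseteq[M]\setminus\{\theta\}$. The slots of types $\Lambda$ and $\Lambda\cup\{\theta\}$ can be partitioned into groups, each of which has one slot at every server and exactly $T$ slots of type $\Lambda$.
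\end{lemma}
\begin{proof}
Put $k=|\Lambda|$ and $p=(n-t)^{k-1}t^{M-k-1}$. Then $m_k=pT$ and $m_{k+1}=p(N-T)$. Cut the slots of type $\Lambda$ into $p$ consecutive batches of size $T$, and those of type $\Lambda\cup\{\theta\}$ into $p$ consecutive batches of size $N-T$. Number the batches of each type $s=0,\dots,p-1$.

One of the two types has odd cardinality and the other has even cardinality. Let $u$ be the batch size of the odd one. By~\eqref{eq:deal}, its batch $s$ occupies the $u$ servers $su+1,su+2,\dots,su+u$. Batch $s$ of the even one occupies $N-u$ servers, descending from $-s(N-u)\equiv su\pmod N$. Together the two batches occupy $N$ consecutive residues, so they form a group.
\end{proof}

\emph{Part 2: Queries.} To retrieve $W_\theta$, fix such a partition for every nonempty $\Lambda\not\ni\theta$, and call $\Lambda$ the \emph{base} of the resulting groups. Every slot whose type is not $\{\theta\}$ then lies in exactly one group. Draw independent, uniformly random invertible matrices $S_1,\dots,S_M\in\F^{L\times L}$. In a slot $\sigma$ of type $\Lambda$, the user requests
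\[
\sum_{i\in\Lambda}W_i\,v_{i,\sigma},
\]
where the column vectors $v_{i,\sigma}\in\F^L$ are assigned as follows.
\begin{itemize}
\item For $i=\theta$, the $L$ slots whose types contain $\theta$ receive the $L$ columns of $S_\theta$, in order.
\item For $i\ne\theta$, the $L$ slots whose types contain $i$ make up $L/N$ groups, namely those whose bases contain $i$. Reserve for each such group $g$ its own $T$ columns of $S_i$, in fixed positions, and call this $L\times T$ submatrix $B_{i,g}$. This takes $TL/N\le L$ columns. The slot of $g$ at server $j$ receives $v_{i,\sigma}=B_{i,g}G_j$.
\end{itemize}

\subsection{Properties of the scheme}
\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
\emph{Correctness.} For a group $g$ with base $\Lambda$, put $x=\sum_{i\in\Lambda}W_iB_{i,g}\in\F^T$. Its slot $\sigma$ at server $j$ returns $xG_j$ if it has type $\Lambda$, and $xG_j+W_\theta v_{\theta,\sigma}$ otherwise. The $T$ answers of the first kind determine $x$, so the other answers yield their terms $W_\theta v_{\theta,\sigma}$. Slots of type $\{\theta\}$ return $W_\theta v_{\theta,\sigma}$ directly. The user therefore knows $W_\theta S_\theta$, and hence $W_\theta$.

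\emph{Privacy.} Fix a $T$-subset $\Gamma$ of servers. Let $V_i$ be the matrix whose columns are the vectors $v_{i,\sigma}$ sent to $\Gamma$, in the public order of the slots. Its size does not depend on $\theta$, and $Q_\theta^\Gamma$ is obtained by placing the columns of $V_1,\dots,V_M$ in fixed positions, with zeros elsewhere.

We have $V_i=S_iE_i$ for a nonrandom matrix $E_i$ of full column rank. Indeed, the columns of $E_\theta$ are distinct unit vectors. For $i\ne\theta$, after deleting zero rows and reordering, $E_i$ is block diagonal with one invertible block $(G_j)_{j\in\Gamma}$ per group. The invertible matrices act transitively on the matrices of a given size with full column rank, so $V_i$ is uniform on that set. Moreover, $V_1,\dots,V_M$ are independent. Thus the distribution of $Q^\Gamma_\theta$ is the same for all $\theta$.

\emph{Rate.} Each slot returns one symbol, so $D\le L/C$ by~\eqref{eq:count}. Together with~\eqref{eq:converse}, this gives $D=L/C$.
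\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:scheme} give the main result of~\cite{ZX}.

\begin{corollary}
For all $M\ge2$ and $1\le T<N$, the least sub-packetization of a linear capacity-achieving $T$-private scheme with $M$ records and $N$ replicated servers is $dn^{M-1}$. It is attained over every $\F$ with $q\ge N$, which includes all fields with $q\ge\max\{Nt^{M-2},N(n-t)^{M-2}\}$, the range used in~\cite{ZX}.
\end{corollary}

\section{Conclusions}\label{sec:end}
Both halves of the theorem come down to sharing a collection evenly among $N$ servers. In the lower bound, capacity forces the columns of a basis to be shared evenly, and this dictates the divisibility of $L$. In the scheme, dealing in opposite directions shares the slots of the types $\Lambda$ and $\Lambda\cup\{\theta\}$ evenly for every $\theta$ at once, and a single MDS code then provides both decoding and privacy.

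\begin{thebibliography}{99}
\bibitem{CGKS} B.~Chor, O.~Goldreich, E.~Kushilevitz, and M.~Sudan, ``Private information retrieval,'' in \emph{Proc. 36th IEEE FOCS}, 1995.

\bibitem{SJ1} H.~Sun and S.~A.~Jafar, ``The capacity of private information retrieval,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, 2017.

\bibitem{SJT} H.~Sun and S.~A.~Jafar, ``The capacity of robust private information retrieval with colluding databases,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, 2018.

\bibitem{SJL} H.~Sun and S.~A.~Jafar, ``Optimal download cost of private information retrieval for arbitrary message length,'' \emph{IEEE Trans. Inf. Forensics Security}, vol.~12, no.~12, 2017.

\bibitem{ZX} Z.~Zhang and J.~Xu, ``Capacity-achieving PIR schemes with optimal sub-packetization,'' arXiv:1710.11370, 2017. Journal version: ``The optimal sub-packetization of linear capacity-achieving PIR schemes with colluding servers,'' \emph{IEEE Trans. Inf. Theory}, 2019, doi:10.1109/TIT.2018.2883283.

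\bibitem{TSC} C.~Tian, H.~Sun, and J.~Chen, ``Capacity-achieving private information retrieval codes with optimal message size and upload cost,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~11, 2019.

\bibitem{MMM} A.~Miki, Y.~Morishita, and T.~Matsushima, ``Necessary and sufficient conditions for capacity-achieving private information retrieval with non-colluding and colluding servers,'' arXiv:2404.13624, 2024.

\bibitem{DPKK} G.~S.~Dornadula, M.~Pant, G.~R.~Kurri, and P.~Krishnan, ``On the optimal message size in PIR under arbitrary collusion patterns,'' arXiv:2601.18440, 2026.

\bibitem{XZ} J.~Xu and Z.~Zhang, ``Building capacity-achieving PIR schemes with optimal sub-packetization over small fields,'' in \emph{Proc. IEEE ISIT}, 2018, arXiv:1801.02324.

\bibitem{XZZ} J.~Xu, Y.~Zhang, and Z.~Zhang, ``A capacity-achieving $T$-PIR scheme based on MDS array codes,'' arXiv:1901.05772, 2019.

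\bibitem{DR} R.~G.~L.~D'Oliveira and S.~El Rouayheb, ``One-shot PIR: Refinement and lifting,'' arXiv:1810.05719, 2018.
\end{thebibliography}

\end{document}
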